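# Nearly invariant subspaces and Toeplitz kernels in $H^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the nearly backward-shift-invariant subspaces of $H^p$ for all $1<p<\infty$, extending the Hitt–Sarason theorem from $p=2$. Each is either shift-invariant or the closure of $GK_I^\infty$ for a unique pair $(G,I)$, and we determine exactly which pairs occur. We also show that Hayashi's representation of Toeplitz kernels holds only for $p=2$: for every $p\ne2$ there is a Toeplitz kernel that is uncomplemented in $H^p$ and is not a multiple of any model space. As applications, we answer a question of Câmara, Malheiro and Partington on minimal functions and extend Hitt's description of the invariant subspaces on an annulus to $H^p$.

## 1. Introduction

Throughout, $1<p<\infty$ and $1/p+1/q=1$. Integrals over the unit circle $\mathbb T$ use normalized Lebesgue measure $m$, and $\mathcal N^+$ is the Smirnov class of the disc $\mathbb D$. For an inner function $I$ and $1\le r\le\infty$, put
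$$K_I^+=\mathcal N^+\cap I\,\overline{z\mathcal N^+},\qquad K_I^r=K_I^+\cap L^r .$$
The $K_I^r$ are the model spaces. The backward shift is $S^*f=(f-f(0))/z$.

A closed subspace $M\neq\{0\}$ of $H^p$ is *nearly invariant* if $f\in M$ and $f(0)=0$ imply $f/z\in M$. Its *extremal function* is the unique unit vector $G\in M$ maximizing $\operatorname{Re}G(0)$; it satisfies $G(0)>0$. The main examples are the nonzero Toeplitz kernels
$$\ker T_g=\{f\in H^p: gf\in\overline{zH^p}\},\qquad g\in L^\infty .$$

### Previous results

For $p=2$ the structure is known. Hayashi [8] proved that every nontrivial Toeplitz kernel has the form $GK_I^2$. Hitt [10] extended this to nearly invariant subspaces in order to classify the invariant subspaces of $H^2$ of an annulus. Sarason [12] found the pairs $(G,I)$ that occur, and Hayashi [9] found those that give Toeplitz kernels. See [1, 6] for later work.

For $p\ne2$, the strongest structure theorem I know is due to Hartmann and Seip [7]. For a nontrivial Toeplitz kernel $M$ with extremal function $G$, there is an inner function $I$ such that
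$$GK_I^2\subset M\subset GK_I^p\quad(p\le2),\qquad GK_I^p\subset M\subset GK_I^2\quad(p\ge2).\tag{1.1}$$
Their examples show that $M$ can differ from $GK_I^p$.

Dyakonov [5] represented Toeplitz kernels as multiples of spaces $K_{B_1}^p\cap B_2H^p$, with $B_1,B_2$ Blaschke products. Câmara and Partington [3] obtained analogues of the theorems of Hitt and Hayashi for finite-dimensional subspaces of $H^p$. Yakubovich [13] described invariant subspaces on multiply connected domains for all $p$, with a Hitt–Sarason form for $p=2$. The survey [6] also mentions an unpublished manuscript of Hitt on $p\neq2$, which I have not seen.

These published results do not say whether the smaller space in (1.1) is dense in $M$, whether $(G,I)$ determines a general nearly invariant subspace, or whether another multiplier and another inner function could restore Hayashi's representation. We settle all three questions.

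### New results

Call $(G,I)$ *$p$-admissible* if $G\in H^p$, $\|G\|_p=1$, $G(0)>0$, $I$ is inner, $I(0)=0$, and
$$|G|^p=\frac{1-|b|^2}{|1-Ib|^2}\quad\text{a.e. on }\mathbb T\tag{1.2}$$
for some $b$ in the closed unit ball of $H^\infty$. For $p=2$ this is Sarason's condition. We identify functions $I$ that differ by a constant factor. Put
$$M_p(G,I)=\operatorname{clos}_{H^p}(GK_I^\infty),\qquad Cu(z)=\int\frac{u(\zeta)}{1-\bar\zeta z}\,dm(\zeta).$$

**Theorem A.** *The nearly invariant subspaces of $H^p$ are exactly the following:*

1. *the spaces $\Theta H^p$, with $\Theta$ inner and $\Theta(0)>0$;*
2. *the spaces $M_p(G,I)$, with $(G,I)$ $p$-admissible.*

*Each subspace occurs once in this list. In case 2, $G$ is the extremal function and, with $w=|G|^p$,*
$$M_p(G,I)=\{G\varphi:\ \varphi\in K_I^+\cap L^p(w),\ \ C(\varphi w)=\varphi\,Cw\}.\tag{1.3}$$
*Moreover, $M_p(G,I)=GK_I^2\cap H^p$ if $p\ge2$, and $M_p(G,I)=\operatorname{clos}(GK_I^2)$ if $p\le2$.*

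Write $G=\Theta O$ with $\Theta$ inner and $O$ outer, both positive at $0$. For $1<p,r<\infty$, Theorem A gives a canonical bijection between the nearly invariant subspaces of $H^p$ and those of $H^r$:
$$M_p(\Theta O,I)\longmapsto M_r(\Theta O^{p/r},I),\qquad \Theta H^p\longmapsto\Theta H^r.\tag{1.4}$$

Following Câmara, Malheiro and Partington [2], an outer function $O$ is a *minimal function* for a Toeplitz kernel $M$ if $\mathbb CO$ is a Toeplitz kernel and $M$ is the smallest Toeplitz kernel containing some inner multiple of $O$. They ask in [2, §5] whether every nontrivial Toeplitz kernel in $H^p$ has one.

**Corollary B.**

1. *Every Toeplitz kernel $M\ne\{0\},H^p$ satisfies $M=M_p(G,I)=\ker T_{\bar I\bar G/G}$ with $G$ outer. In particular, $GK_I^\infty$ is dense in $M$.*
2. *The function $G$ is a minimal function for $M$.*
3. *For a $p$-admissible pair, $M_p(G,I)$ is a Toeplitz kernel if and only if $G$ is outer and $\int\varphi|G|^p=\varphi(0)$ for all $\varphi\in K_I^+\cap L^p(|G|^p)$.*
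4. *If $p<r$, then (1.4) sends Toeplitz kernels to Toeplitz kernels. Its inverse does not.*

Part 2 can also be deduced from (1.1). The density assertion and the classification need a new argument.

**Theorem C.** *For every $p\ne2$ there is a Toeplitz kernel $M\ne\{0\},H^p$ such that, for every nonzero measurable function $v$, the set $vM$ is not a closed complemented subspace of $L^p$. In particular:*

- *$M$ is not complemented in $H^p$;*
- *$M\ne uK_\theta^p$ for every function $u$ and every inner function $\theta$.*

*If $p<2$, then $M$ is not isomorphic as a Banach space to any complemented subspace of $L^p$, and hence to any $K_\theta^p$.*

The two particular cases follow because $H^p$ and $K_\theta^p$ are complemented in $L^p$, by the M. Riesz theorem. The application to the annulus is Theorem D in Section 6.

The results transfer between the disc and the upper half-plane, which is the setting of [2]. Put $\gamma(x)=(x-i)/(x+i)$ and $j(x)=\pi^{-1/p}(x+i)^{-2/p}$. The map $f\mapsto j\cdot(f\circ\gamma)$ is an isometry of $L^p(\mathbb T)$ onto $L^p(\mathbb R)$. It identifies the Hardy spaces, preserves outer functions, and takes $\ker T_g$ to the kernel with symbol $\gamma\,(\bar j/j)\,(g\circ\gamma)$.

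The use of the extremal function and of the quotient $C(\varphi w)/Cw$, Aleksandrov's normalized Cauchy transform, follows the approach of [7, 12]. The main new step is Proposition 4. It replaces Hilbert space geometry by a conformal version of the classical stopping-time argument. Theorem C is proved by placing Rosenthal's sequence spaces [11] inside a Toeplitz kernel.

## 2. Preliminaries

We use the standard facts that $\mathcal N^+\cap L^r=H^r$ and that $Cu\in\mathcal N^+$ for $u\in L^1$. Write $Pu$ for the Poisson integral and $C_0u=Cu-\int u$. Then $Pu=Cu+\overline{C_0\bar u}$. Taking boundary values shows that, whenever $u,\varphi u\in L^1$,
$$C(\varphi u)=\varphi\,Cu\ \text{ on }\mathbb T\quad\Longleftrightarrow\quad C_0(\bar\varphi\bar u)=\bar\varphi\,C_0\bar u\ \text{ on }\mathbb T.\tag{2.1}$$

For $\varphi\in K_I^+$, let $\varphi^\#\in\mathcal N^+$ be the function with boundary values $\bar zI\bar\varphi$. Since $(S^*\varphi)^\#=z\varphi^\#-\overline{\varphi(0)}I$, the space $K_I^+$ is $S^*$-invariant.

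**Lemma 1.** *Let $\varphi$ be a quotient of two $H^\infty$ functions, analytic at $0$, and let $u,\varphi u\in L^1$. Then, near $0$,*
$$C(\varphi u)-\varphi\,Cu=\sum_{n\ge0}z^n\Big(\int (S^{*n}\varphi)\,u-(S^{*n}\varphi)(0)\int u\Big).$$

*Proof.* Let $\varphi_k$ be the Taylor coefficients of $\varphi$. On $\mathbb T$ we have $S^{*n}\varphi=\bar z^n(\varphi-\sum_{k<n}\varphi_kz^k)$. Hence the $n$th coefficient on each side is $\widehat{\varphi u}(n)-\sum_{k\le n}\varphi_k\hat u(n-k)$. ∎

For the rest of this section and the next, fix a $p$-admissible pair $(G,I)$. Put
$$w=|G|^p,\qquad F=Cw,\qquad X=\{\varphi\in K_I^+\cap L^p(w):C(\varphi w)=\varphi F\}.$$

The function $(1+Ib)/(1-Ib)$ is the Herglotz integral of a probability measure whose absolutely continuous part is $w\,dm$. Since $\int w=1$, there is no singular part. Therefore
$$F=\frac1{1-Ib},\qquad \operatorname{Re}F=\frac{1+Pw}{2}.\tag{2.2}$$
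Evaluating the equation that defines $X$ at $0$ gives
$$\int\varphi w=\varphi(0)\qquad(\varphi\in X).\tag{2.3}$$

The isometry in the next lemma is Sarason's [12].

**Lemma 2.** *The space $K_I^2$ is contained isometrically in $L^2(w)$. The space $X$ is closed in $L^p(w)$ and contains $K_I^2\cap L^p(w)$.*

*Proof.* For $0<s<1$ put $F_s=1/(1-sIb)$ and $w_s=F_s+\bar F_s-1$. Then $w_s\ge0$, $\int w_s=1$, and $w_s\to w$ a.e. as $s\to1$. Hence $w_s\to w$ in $L^1$.

If $\varphi\in K_I^\infty$, then $\bar\varphi(F_s-1)=sz\varphi^\#bF_s\in zH^\infty$. It follows that
$$C(\varphi w_s)=\varphi F_s,\qquad \int|\varphi|^2w_s=\int|\varphi|^2.$$
Let $s\to1$. Both limiting identities extend to $K_I^2$, because $K_I^\infty$ contains the reproducing kernels and so is dense in $K_I^2$.

Let $O$ be the outer factor of $G$. A function $\varphi\in L^p(w)$ lies in $K_I^+$ exactly when $O\varphi$ and $O\bar zI\bar\varphi$ lie in $H^p$. These are closed conditions. For such functions, convergence in $L^p(w)$ implies pointwise convergence in $\mathbb D$ of both $\varphi$ and $C(\varphi w)$. So $X$ is closed. ∎

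## 3. The density theorem

For $t>1$, let $\Omega_t$ be the component of $\{z\in\mathbb D:Pw(z)<t\}$ containing $0$. It is simply connected by the maximum principle. Let $\omega_t:\mathbb D\to\Omega_t$ be a conformal map with $\omega_t(0)=0$. Using its radial limits, put
$$e_t=\{\zeta\in\mathbb T:|\omega_t(\zeta)|<1\}.$$
These limits lie in $\partial\Omega_t$, so $(Pw)\circ\omega_t=t$ on $e_t$.

We recall two standard facts about subordination. For $u\in L^1$, define $u_t=u\circ\omega_t$ on $\mathbb T\setminus e_t$ and $u_t=(Pu)\circ\omega_t$ on $e_t$.

**(S1)** *The function $u_t$ is well defined a.e., and $(Pu)\circ\omega_t=P(u_t)$. In particular $\int u_t=\int u$, and $u\mapsto u_t$ is a contraction on $L^1$ and on $L^\infty$.*

The identity is clear for continuous $u$. It extends to bounded Borel functions by the monotone class theorem, and then to integrable ones by monotone convergence. Applied to indicator functions, it shows that preimages of null subsets of $\mathbb T$ are null.

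**(S2)** *If $f\in\mathcal N^+$, then $f\circ\omega_t\in\mathcal N^+$, with boundary values $f(\omega_t(\zeta))$ a.e.*

To see this, write $f=f_1/f_2$ with $f_1,f_2\in H^\infty$ and $f_2$ outer, and apply (S1) to $f_1$, $f_2$ and $\log|f_2|$.

Taking $u=w$ in (S1) gives $m(e_t)\le1/t$. Approximating $u$ in $L^1$ by bounded functions, we obtain
$$\int_{e_t}|u_t|\to0\qquad(t\to\infty,\ u\in L^1).\tag{3.1}$$

**Lemma 3.** *If $1<r<\infty$ and $\varphi\in L^r(w)$, then $C(\varphi w)\circ\omega_t\in H^r$ and*
$$\|C(\varphi w)\circ\omega_t\|_r=o(t^{1-1/r})\qquad(t\to\infty).$$

*Proof.* On $\Omega_t$, Hölder's inequality gives
$$|P(\varphi w)|^r\le (Pw)^{r-1}P(|\varphi|^rw)\le t^{r-1}P(|\varphi|^rw).$$
So the harmonic function $P(\varphi w)\circ\omega_t$ has $L^r$ means at most $t^{1-1/r}\|\varphi\|_{L^r(w)}$. Since $\omega_t(0)=0$, its analytic part is $C(\varphi w)\circ\omega_t$. By the M. Riesz theorem,
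$$\|C(\varphi w)\circ\omega_t\|_r\le c_r\,t^{1-1/r}\|\varphi\|_{L^r(w)}.$$
If $\varphi w$ is bounded, the same theorem gives the bound $c_r\|\varphi w\|_\infty$, independently of $t$. Such $\varphi$ are dense in $L^r(w)$, and the lemma follows. ∎

**Proposition 4.** *Let $N$ be a closed $S^*$-invariant subspace of $X$ containing $1$. Suppose that the functions $\chi^\#$, $\chi\in N$, have no common nonconstant inner divisor. Then $N=X$.*

*Proof.* Let $\psi\in L^q(w)$ satisfy $\int\chi\psi w=0$ for all $\chi\in N$. Fix $\varphi\in X$ and put $u=\varphi\psi w\in L^1$. By the Hahn–Banach theorem, it suffices to show that $\int u=0$.

*Step 1: an analytic decomposition of $u$.* Put $H=C(\psi w)$ and $H_*=C(\bar\psi w)$. Since $1\in N$, both vanish at $0$, and $\psi w=H+\overline{H_*}$ on $\mathbb T$.

For $\chi\in N$, Lemma 1 gives $C(\chi\psi w)=\chi H$. By (2.1),
$$z\bar I\chi^\#H_*=\bar\chi H_*=C_0(\bar\chi\bar\psi w)\in z\mathcal N^+.$$
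Thus $I$ divides $\chi^\#H_*$ for all $\chi\in N$. The hypothesis on common divisors gives $H_*/I\in\mathcal N^+$.

Define
$$A=\varphi H,\qquad E=z\varphi^\#H_*/I.$$
Both functions belong to $\mathcal N^+$ and vanish at $0$. On $\mathbb T$ we have $E=\bar\varphi H_*$, and therefore
$$u=A+\bar E.\tag{3.2}$$
We do not know that $A$ and $E$ are integrable, so we cannot simply integrate (3.2).

*Step 2: estimates on $\Omega_t$.* Since $\varphi\in X$, we have $C(\varphi w)=\varphi F$. By (2.1), also $C_0(\bar\varphi w)=\bar\varphi(F-1)$ on $\mathbb T$. Hence
$$FA=C(\varphi w)\,C(\psi w),\qquad (F-1)E=C_0(\bar\varphi w)\,C(\bar\psi w).\tag{3.3}$$
These are identities between Smirnov functions, so they hold in $\mathbb D$ as well as on $\mathbb T$.

Apply Lemma 3 with exponent $p$ to $\varphi,\bar\varphi$ and with exponent $q$ to $\psi,\bar\psi$. After composition with $\omega_t$, both right-hand sides in (3.3) belong to $H^1$ and have norm
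$$o(t^{1/q})\,o(t^{1/p})=o(t).$$
Since $|F|\ge1/2$, it follows that $A\circ\omega_t\in H^1$. On $e_t$, both $|F\circ\omega_t|$ and $|F\circ\omega_t-1|$ are at least $(t-1)/2$, by (2.2). So the following integral is finite, and
$$\int_{e_t}\big(|A\circ\omega_t|+|E\circ\omega_t|\big)\to0.\tag{3.4}$$

*Step 3: conclusion.* On $\mathbb T\setminus e_t$, equation (3.2) gives $u_t=A\circ\omega_t+\overline{E\circ\omega_t}$. Thus $E\circ\omega_t$ is integrable there too. By (S2), it belongs to $H^1$.

Both $A\circ\omega_t$ and $E\circ\omega_t$ vanish at $0$, so both have integral zero. Consequently
$$\int u=\int u_t=\int_{e_t}\big(u_t-A\circ\omega_t-\overline{E\circ\omega_t}\big).$$
The right-hand side tends to $0$ by (3.1) and (3.4). ∎

## 4. The classification

### Proof of Theorem A

**Admissible pairs give nearly invariant subspaces.** Let $(G,I)$ be $p$-admissible, and let $N$ be the closure of $K_I^\infty$ in $L^p(w)$. By Lemma 2, $N\subset X$. By (2.3), $S^*$ is continuous from $X$ to $L^p(w)$, so $N$ is $S^*$-invariant. It contains $1$ and $I/z$, and $(I/z)^\#=1$. Proposition 4 gives $N=X$, which is (1.3).

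The space $GN$ is nearly invariant because $G(0)\ne0$ and $S^*N\subset N$. By (2.3), $|\varphi(0)|\le\|G\varphi\|_p$ for $\varphi\in N$, so $G$ is its extremal function.

If $p\le2$, Lemma 2 gives $K_I^2\subset X$, and hence $M_p(G,I)=\operatorname{clos}(GK_I^2)$. If $p\ge2$, convergence in $L^p(w)$ implies convergence in $L^2(w)$. Lemma 2 then gives $N\subset K_I^2\cap L^p(w)\subset X=N$, and hence $M_p(G,I)=GK_I^2\cap H^p$.

**Uniqueness.** A space $\Theta H^p$ as in case 1 is nearly invariant, with extremal function $\Theta$. A space $M_p(G,I)$ is not of this form, since it contains $G$ but not $IG$. It determines $G$ as its extremal function. If $M_p(G,I)=M_p(G,I')$, then $I/z\in K_{I'}^+$, which means that $I$ divides $I'$. By symmetry, $I'/I$ is constant.

**Every nearly invariant subspace occurs.** Let $M$ be nearly invariant, with extremal function $G$. Put $w=|G|^p$, $F=Cw$ and $N=M/G$. Then $N$ is a closed subspace of $L^p(w)$ containing $1$. Near invariance, applied to $G(\varphi-\varphi(0))$, shows that $S^*N\subset N$.

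If $f\in M$ and $f(0)=0$, then $\|G+\lambda f\|_p\ge1$ for all $\lambda\in\mathbb C$. Differentiating at $\lambda=0$ gives $\int(f/G)w=0$. Hence $\int\varphi w=\varphi(0)$ on $N$. By Lemma 1 and (2.1),
$$C(\varphi w)=\varphi F,\qquad C_0(\bar\varphi w)=\bar\varphi(F-1)\quad\text{on }\mathbb T\qquad(\varphi\in N).\tag{4.1}$$

Since $\operatorname{Re}F>1/2$ in $\mathbb D$, the function $F$ is outer, and the first identity gives $N\subset\mathcal N^+$. The function $B=1-1/F$ maps $\mathbb D$ into itself, vanishes at $0$, and satisfies $w=(1-|B|^2)/|1-B|^2$ on $\mathbb T$.

Suppose first that $B\equiv0$. Then $G$ is inner and $N$ is a closed $S^*$-invariant subspace of $H^p$. Such a subspace is either $H^p$ or $K_I^p$ for an inner function $I$ [4]. In the first case $M=GH^p$. In the second, $I(0)=0$ because $1\in N$. The pair $(G,I)$ is then admissible with $b=0$, and $M=M_p(G,I)$ by (1.3).

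Now suppose that $B\not\equiv0$, and let $J$ be its inner factor. Since $F-1=BF$, the second identity in (4.1) gives $\bar zJ\bar\varphi\in\mathcal N^+$ for all $\varphi\in N$. Let $\Delta$ be the greatest common inner divisor of these functions. Taking $\varphi=1$ shows that $\Delta$ divides $J/z$.

Put $I=J/\Delta$ and $b=B/I$. Then $I(0)=0$, the pair $(G,I)$ is $p$-admissible, and $N\subset X$. By construction, the functions $\varphi^\#$, $\varphi\in N$, have no common nonconstant inner divisor. Proposition 4 gives $N=X$, so $M=M_p(G,I)$. ∎

### Proof of Corollary B

If $G$ is outer and $\theta$ is inner, the definitions give
$$\ker T_{\bar\theta\bar G/G}=G\,\big(K_\theta^+\cap L^p(w)\big).\tag{4.2}$$

**1.** A Toeplitz kernel is stable under removing inner factors, so its extremal function is outer. Since $M\ne H^p$, Theorem A gives $M=M_p(G,I)$. This is contained in $\ker T_{\bar I\bar G/G}$ by (4.2).

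Let $\ker T_h$ be any Toeplitz kernel containing $GI/z$. For $\varphi\in K_I^+\cap L^p(w)$,
$$hG\varphi=h\,(GI/z)\,\overline{\varphi^\#}\in\overline{z\mathcal N^+}\cap L^p.$$
Thus $\ker T_{\bar I\bar G/G}\subset\ker T_h$. Applying this to $M$ itself proves part 1. It also shows that $M$ is the smallest Toeplitz kernel containing $GI/z$.

**2.** Let $\mathcal R=K_z^+\cap L^p(w)=\mathcal N^+\cap\overline{\mathcal N^+}\cap L^p(w)$. By part 1, $\mathcal R\subset X$. The space $\mathcal R$ is invariant under $S^*$ and under conjugation of boundary values.

For $\varphi\in\mathcal R$, the element $\overline{S^*\varphi}=z(\bar\varphi-\overline{\varphi(0)})$ of $\mathcal R$ vanishes at $0$. Two applications of (2.3) give
$$(S^*\varphi)(0)=\int (S^*\varphi)\,w=\overline{\int\overline{S^*\varphi}\,w}=0.$$
Iterating shows that $\varphi$ is constant. By (4.2), $\mathbb CG=\ker T_{\bar z\bar G/G}$, so $G$ is a minimal function.

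**3.** Necessity follows from part 1, (4.2) and (2.3). Conversely, suppose that the condition holds. Since $K_I^+\cap L^p(w)$ is $S^*$-invariant, Lemma 1 shows that it equals $X$. Now use (4.2).

**4.** The map (1.4) preserves $w$ and $I$, and $L^r(w)\subset L^p(w)$. So it preserves the condition in part 3.

For the last assertion, take $I=z$ and $w=c|1-z|^s$, where $p<1+s<r$ and $\int w=1$, and take $G$ outer. Condition (1.2) holds with $b=(1-1/Cw)/z$. By Hölder's inequality, $L^r(w)\subset L^1$, so $K_z^+\cap L^r(w)=\mathbb C$. The condition in part 3 therefore holds for $r$. It fails for $p$, because $(1+z)/(1-z)\in K_z^+\cap L^p(w)$ is imaginary on $\mathbb T$ and equals $1$ at $0$. ∎

## 5. Proof of Theorem C

We work in the upper half-plane, where $K_\theta^p=H^p\cap\theta\overline{H^p}$ and $\ker T_g=\{f\in H^p:gf\in\overline{H^p}\}$. Fix $p\ne2$. Implied constants never depend on the integer $n$.

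### Step 1. A finite model

For $n\ge1$, put
$$\Lambda=n^{\frac12(\frac12-\frac1p)},\qquad \|a\|_*=\max\big(\|a\|_{\ell^2},\ \Lambda\|a\|_{\ell^p}\big)\quad(a\in\mathbb C^n).$$
Give $\{-1,1\}^n$ the uniform probability, with coordinates $\varepsilon_k$ and expectation $\mathbb E$. For a function $c$ on this set, define
$$d_kc=\mathbb E(c\,\varepsilon_k\mid\varepsilon_1,\dots,\varepsilon_{k-1}),\qquad \|c\|_Y^p=\mathbb E|c|^p+\Lambda^p\sum_{k=1}^n\mathbb E|d_kc|^p.$$
Then
$$\|1\|_Y=1,\qquad \Big\|\sum a_k\varepsilon_k\Big\|_Y\lesssim\|a\|_*,\qquad \big\|(\mathbb E\,c\varepsilon_k)_k\big\|_*\lesssim\|c\|_Y.\tag{5.1}$$
The middle estimate follows from Khintchine's inequality and $d_j(\sum a_k\varepsilon_k)=a_j$. In the last estimate, the $\ell^2$ part is the dual of Khintchine's inequality in $L^q$. The $\ell^p$ part follows from $\mathbb E\,c\varepsilon_k=\mathbb E\,d_kc$.

### Step 2. Realization by rational functions

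For $0<\eta\le1/4$, put
$$t(\varepsilon)=\sum_{j\le n}\varepsilon_j\eta^j,\qquad s_k(\varepsilon)=\sum_{j<k}\varepsilon_j\eta^j,\qquad y=\eta^{n+1},\qquad\kappa=2^{-n/p}y^{1/q},$$
and
$$\Phi_c(x)=\kappa\sum_\varepsilon\frac{c(\varepsilon)}{t(\varepsilon)-iy-x}.$$
If $\varepsilon$ and $\varepsilon'$ first differ at index $j$, then
$$|t(\varepsilon)-t(\varepsilon')|\ge\eta^j.\tag{5.2}$$

Fix $n$ and let $\eta\to0$. The summands of $\Phi_c$ concentrate in $L^p(\mathbb R)$ on the disjoint intervals $|x-t(\varepsilon)|<\eta^n/2$. Hence
$$\|\Phi_c\|_p^p\to\mathbb E|c|^p\int_{\mathbb R}\frac{dx}{|x+i|^p}.$$

Next, $\eta^k/(t(\varepsilon')-iy-s_k(\varepsilon))$ tends to $\varepsilon_k'$ if $\varepsilon'$ and $\varepsilon$ agree before index $k$, and to $0$ otherwise. Thus
$$2^{k-1-n}\kappa^{-1}\eta^k\,\Phi_c(s_k(\varepsilon))\to d_kc(\varepsilon).$$
The measure
$$\nu=\sum_{k,\varepsilon}2^{-n}\big(\Lambda2^{k-1-n}\kappa^{-1}\eta^k\big)^p\delta_{s_k(\varepsilon)}$$
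therefore satisfies $\int|\Phi_c|^pd\nu\to\Lambda^p\sum_k\mathbb E|d_kc|^p$. All these limits are uniform on bounded sets of $c$.

Fix $\eta=\eta_n$ so small that $\|\Phi_c\|_p^p\asymp\mathbb E|c|^p$, that $\|\Phi_c\|_{L^p(dx+\nu)}\asymp\|c\|_Y$, and that
$$2^{n+1}\eta^{1/2}\sum_\varepsilon\|\mathbf 1_{\{\varepsilon\}}\|_Y\le1.\tag{5.3}$$
Now spread each atom of $\nu$ uniformly over a sufficiently short interval. Since $\delta\log(1+a/\delta)\to0$ as $\delta\to0$, this gives a bounded, compactly supported $W_n\ge0$ with $\int\log(1+W_n)\,dx\le2^{-n}$ and
$$\|\Phi_c\|_{L^p(1+W_n)}\asymp\|c\|_Y.\tag{5.4}$$

We also need a pointwise estimate. Put $R_k=\Phi_{\varepsilon_k}$, and define
$$\Psi=|\Phi_1|+2^{n+1}\eta^{1/2}\sum_\varepsilon|\Phi_{\mathbf 1_{\{\varepsilon\}}}|,\qquad D(x)=\min_\varepsilon|t(\varepsilon)-iy-x|.$$
The sets $A_k=\{x:\eta^{k+1/2}<D(x)\le\eta^{k-1/2}\}$ are disjoint. We claim that
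$$|R_k|\le\Psi\quad\text{on }\mathbb R\setminus A_k.\tag{5.5}$$

If $D(x)>\eta^{k-1/2}$, pair the sequences that differ only at index $k$. This gives
$$|R_k(x)|\le2^n\kappa\eta^k/D(x)^2\le2^n\eta^{1/2}\kappa/D(x).$$
If $D(x)\le\eta^{k+1/2}$, let $\varepsilon^*$ attain the minimum defining $D(x)$. By (5.2), $|x-t(\varepsilon)|\ge\eta^k/2$ whenever $\varepsilon_k\ne\varepsilon^*_k$. Hence
$$|R_k(x)-\varepsilon_k^*\Phi_1(x)|\le2^{n+1}\kappa\eta^{-k}\le2^{n+1}\eta^{1/2}\kappa/D(x).$$
Since $\kappa/D\le\sum_\varepsilon|\Phi_{\mathbf 1_{\{\varepsilon\}}}|$, this proves (5.5).

### Step 3. The Toeplitz kernel

Write $\Phi^n_c$ for the functions of the $n$th construction. They form a finite-dimensional space, so there is a bounded interval $L_n\supset[-1,1]\cup\operatorname{supp}W_n$ with
$$\|\Phi_c^n\|_{L^p(\mathbb R\setminus L_n)}\le4^{-n}\|\Phi_c^n\|_{L^p(L_n)}\quad\text{for all }c.\tag{5.6}$$
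Translate the constructions to the right, one after another, keeping the same notation. Since the $\Phi_c^n$ vanish at infinity, we can arrange that the $L_n$ are disjoint and that
$$\|\Phi_c^j\|_{L^p(W_n)}\le2^{-j-n}(\mathbb E|c|^p)^{1/p}\qquad(j\ne n).\tag{5.7}$$

Let $\theta_0$ be the Blaschke product whose zeros are all the translated points $t(\varepsilon)+iy$. Their imaginary parts are summable. By duality, $K_{\theta_0}^p$ is the closed span of the functions $\Phi_c^n$. By (5.6), each $\varphi\in K_{\theta_0}^p$ has a unique expansion
$$\varphi=\sum_n\Phi^n_{c_n(\varphi)},\qquad\|\varphi\|_p^p\asymp\sum_n\mathbb E|c_n(\varphi)|^p.\tag{5.8}$$

Put $W=\sum W_n$, and let $U$ be an outer function with $|U|^p=1+W$. Define
$$\mathcal K=K_{\theta_0}^p\cap L^p(1+W),\qquad M=U\mathcal K,$$
where $\mathcal K$ has the norm of $L^p(1+W)$. Since $1/U\in H^\infty$, we have
$$M=\ker T_{\bar\theta_0\bar U/U}.$$
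Multiplication by $U$ is an isometry of $\mathcal K$ onto $M$, so it suffices to prove the assertions for $\mathcal K$.

By (5.4), (5.7) and (5.8),
$$\|\Phi_c^n\|_{\mathcal K}\lesssim\|c\|_Y,\qquad \|c_n(\varphi)\|_Y\lesssim\|\varphi\|_{\mathcal K}.\tag{5.9}$$

Suppose that $\mathcal J:\mathcal K\to L^p$ is an isomorphism onto a complemented subspace, and let $\mathcal L$ be a bounded left inverse. For each $n$, define $Q:L^p\to\mathbb C^n$ by
$$(Qf)_k=\mathbb E\big(c_n(\mathcal Lf)\,\varepsilon_k\big).$$
With $R_k$ taken from the $n$th construction, (5.1) and (5.9) give
$$\|Qf\|_*\lesssim\|f\|_p,\qquad (Q\mathcal JR_j)_k=\delta_{jk},\qquad\Big\|\sum a_k\mathcal JR_k\Big\|_p\lesssim\|a\|_*.\tag{5.10}$$

### Step 4. No multiple of $\mathcal K$ is complemented

Suppose that $v\mathcal K$ is closed and complemented in $L^p$, with $v\ne0$. The map $\mathcal J\varphi=v\varphi$ is injective, because nonzero $H^p$ functions are nonzero a.e. It is bounded by the closed graph theorem. It is therefore an isomorphism onto its range, and (5.10) applies.

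Split $vR_k=g_k+h_k$, where $g_k=vR_k\mathbf 1_{A_k}$. The $g_k$ have disjoint supports. By (5.5), $|h_k|\le|v|\Psi$, and $\|v\Psi\|_p\lesssim1$ by (5.3) and (5.9). If $\sigma_k$ are independent random signs, Khintchine's inequality gives
$$\|h_k\|_p\lesssim1,\qquad\mathbb E\Big\|\sum\sigma_kh_k\Big\|_p\lesssim\sqrt n.\tag{5.11}$$

We also have
$$\sum\|g_k\|_p^p\lesssim n\Lambda^p.\tag{5.12}$$
For $p>2$, this follows from $\|vR_k\|_p\lesssim\Lambda$. For $p<2$, we have $\Lambda n^{1/p}\ge\sqrt n$, and so
$$\sum\|g_k\|_p^p\le\int\Big(\sum|vR_k|^2\Big)^{p/2}\lesssim\mathbb E\Big\|\sum\sigma_kvR_k\Big\|_p^p\lesssim n\Lambda^p.$$

For $f=(f_1,\dots,f_n)$ with $f_k\in L^p$, put
$$\tau(f)=\sum_k(Qf_k)_k=\mathbb E\sum_j\sigma_j\Big(Q\sum_k\sigma_kf_k\Big)_j.$$
By (5.10), $\tau(g)+\tau(h)=n$. The two expressions for $\tau$ give two bounds:
$$|\tau(f)|\lesssim\min(1,\Lambda^{-1})\sum\|f_k\|_p,\tag{5.13}$$
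$$|\tau(f)|\lesssim\min\big(n^{1/2},\,n^{1/q}\Lambda^{-1}\big)\ \mathbb E\Big\|\sum\sigma_kf_k\Big\|_p.\tag{5.14}$$

If $p>2$, apply (5.13) to $h$ and (5.14) to $g$. Using (5.11) and (5.12), we get
$$n\lesssim n/\Lambda+n^{1/2+1/p}\Lambda=2n/\Lambda.$$
This is impossible, since $\Lambda\to\infty$ as $n\to\infty$.

If $p<2$, apply (5.13) to $g$ and (5.14) to $h$. We get
$$n\lesssim n\Lambda+n^{1/q+1/2}/\Lambda=2n\Lambda.$$
This is impossible, since $\Lambda\to0$. The first assertion of Theorem C follows.

### Step 5. The isomorphic statement for $p<2$

Let $p<2$, and let $\mathcal J$ be any isomorphism onto a complemented subspace of $L^p$. Let $\beta_k\in L^q$ represent the functional $f\mapsto(Qf)_k$. For $A\subset\{1,\dots,n\}$ and any signs $\sigma_k$, (5.10) gives
$$\Big\|\sum_{k\in A}\sigma_k\beta_k\Big\|_q\asymp\min\big(|A|^{1/2},\,|A|^{1/q}/\Lambda\big).$$
The upper bound is Hölder's inequality. The lower bound comes from testing on $\sum_{k\in A}\sigma_k\mathcal JR_k$. By Khintchine's inequality,
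$$S(A):=\int\Big(\sum_{k\in A}|\beta_k|^2\Big)^{q/2}\asymp\min\big(|A|^{q/2},\ |A|\,n^{q/4-1/2}\big).$$

Choose $A$ at random, including each index independently with probability $n^{-1/2}$. For large $n$, we have $|A|\ge\sqrt n/2$ with probability at least $1/2$. Hence $\mathbb ES(A)\gtrsim n^{q/4}$.

Rosenthal's inequality [11] states that, for independent $\xi_k\ge0$ and $s\ge1$,
$$\mathbb E\Big(\sum\xi_k\Big)^s\le C_s\Big[\Big(\sum\mathbb E\xi_k\Big)^s+\sum\mathbb E\xi_k^s\Big].$$
Apply it pointwise with $s=q/2$ and integrate:
$$\mathbb ES(A)\lesssim n^{-q/4}S(\{1,\dots,n\})+n^{-1/2}\sum_kS(\{k\})\lesssim n^{1/2}.$$
Since $q>2$, this contradicts the lower bound. ∎

## 6. Invariant subspaces on an annulus

Let $\mathbb A=\{\rho<|z|<1\}$ and $V=\{|z|>\rho\}\cup\{\infty\}$, where $0<\rho<1$. Let $H_0^p(V)$ consist of the functions in $H^p(V)$ vanishing at $\infty$. The map $z\mapsto\rho/z$ interchanges invariance under $z$ and invariance under $1/z$, so we consider the latter. The reduction to nearly invariant subspaces follows the strategy of [10, 13].

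**Theorem D.** *The closed subspaces $Z\ne\{0\}$ of $H^p(\mathbb A)$ with $z^{-1}Z\subset Z$ are exactly the spaces*
$$Z=z^k\,\Xi\,\big(M\oplus GH_0^p(V)\big).$$
*Here $k\in\mathbb Z$, the function $\Xi$ is inner in $V$ with no zeros in $1\le|z|\le\infty$, and $M$ is a space from Theorem A whose extremal function $G$ has no zeros in $|z|\le\rho$.*

*Proof.* Suppose that $f=f_0+Gh$ with $f_0\in M$ and $h\in H^p_0(V)$. Then $h$ is the negative-frequency part of $f/G$ on $\rho\mathbb T$. By the M. Riesz theorem, the sum $M+GH_0^p(V)$ is direct and closed. It is invariant because $z^{-1}M\subset M+\mathbb C\,G/z$. Multiplication by $z^k\Xi$ is bounded and bounded below. So every listed space is closed and invariant.

Conversely, let $Z$ be given. Choose a dense sequence of nonzero elements $f_j\in Z$, and a circle $\Gamma=s\mathbb T\subset\mathbb A$ on which none of them vanishes. Let $k_j$ be the winding number of $f_j$ on $\Gamma$. Splitting the Laurent series of $\log(z^{-k_j}f_j)$ near $\Gamma$ and continuing analytically gives $f_j=g_jh_j$, where

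- $z^{-k_j}g_j\in H^p$ has no zeros in $|z|\le s$;
- $h_j\in H^p(V)$ has no zeros in $s\le|z|\le\infty$.

We claim that $g_ih_j\in Z$ for all $i,j$. Let $\psi\in L^q(\partial\mathbb A)$ annihilate $Z$. With both circles oriented counterclockwise, this means
$$\int_{\mathbb T}f\psi\,d\zeta=\int_{\rho\mathbb T}f\psi\,d\zeta\qquad(f\in Z).\tag{6.1}$$
By invariance, the Cauchy integral
$$\mathcal C_j(\lambda)=\frac1{2\pi\mathrm i}\int_{\partial\mathbb A}\frac{f_j\psi}{\zeta-\lambda}\,d\zeta$$
vanishes for $|\lambda|<\rho$. By the jump formula, its boundary values on $\rho\mathbb T$ from inside $\mathbb A$ are $f_j\psi$. Privalov's uniqueness theorem gives $f_j\mathcal C_i=f_i\mathcal C_j$ in $\mathbb A$. Thus
$$(h_j/h_i)\,\mathcal C_i=(g_i/g_j)\,\mathcal C_j\quad\text{on }\Gamma.\tag{6.2}$$

For $a$ analytic near $\Gamma$, let $a_+$ and $a_-$ be the nonnegative and negative parts of its Laurent series. Fubini's theorem gives
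$$\int_\Gamma a\,\mathcal C_j\,d\lambda=\int_{\mathbb T}a_-f_j\psi\,d\zeta+\int_{\rho\mathbb T}a_+f_j\psi\,d\zeta.$$
Now $(h_j/h_i)_+$ is constant, and $(g_i/g_j)_-$ is a polynomial in $1/z$. Integrating (6.2) and using (6.1) therefore yields
$$\int_{\mathbb T}g_ih_j\psi\,d\zeta=\int_{\rho\mathbb T}g_ih_j\psi\,d\zeta.$$
The claim follows by the Hahn–Banach theorem.

Let $\Xi$ be the greatest common inner divisor of the $h_j$ in $V$. Multiplication by $g_i$ is bounded from $H^p(V)$ to $H^p(\mathbb A)$. The claim and Beurling's theorem thus give $g_i\Xi H^p(V)\subset Z$. Hence $Z'=z^{-k_1}Z/\Xi$ is the closed invariant subspace generated by the functions $g_j'=z^{-k_1}g_j$.

The space $M=Z'\cap H^p$ contains $g_1'$ and is nearly invariant. Let $G$ be its extremal function. By Theorem A, $g_1'/G\in\mathcal N^+$, so $G$ has no zeros in $|z|\le s$. Invariance gives $M\oplus GH_0^p(V)\subset Z'$.

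Finally, each $g_j'$ is analytic in $\mathbb D$ except for a possible pole at $0$. Subtracting a linear combination of the functions $z^{-l}G$, $l\ge1$, removes this pole and leaves an element of $M$. So the closed invariant space $M\oplus GH_0^p(V)$ contains all the generators of $Z'$, and hence equals $Z'$. ∎
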